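\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diam}{\mathsf{diam}}

\title{A Simple Deterministic MPC Algorithm\\ for WSPD in Doubling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the construction of a \emph{well-separated pair decomposition} (WSPD) in the Massively Parallel Computation (MPC) model.
For $n$ points in a metric space of constant doubling dimension $d$, Oh and Shin [ESA'26] gave a randomized, fully scalable, $O(1)$-round algorithm that returns a $(1/\eps)$-WSPD of size $(1/\eps)^{O(d)}n\log^2 n$ using $(1/\eps)^{O(d)}n\log^3 n$ total space.
We give a short and elementary proof of their theorem.
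The algorithm builds a tree of constant height and searches it once for each point.
It is deterministic, and it removes the logarithmic factors from both bounds.
\end{abstract}

\section{Introduction}
In this paper, we consider a basic proximity structure in the MPC model.
Two point sets $A,B$ are \emph{$(1/\eps)$-separated} if each has diameter at most $\eps\cdot\dist(A,B)$.
As in~\cite{OS}, a \emph{$(1/\eps)$-WSPD} of $P$ is a family of pairs of disjoint, $(1/\eps)$-separated subsets of $P$ such that any two distinct points of $P$ lie on opposite sides of at least one pair.
Its \emph{size} is the number of pairs.

WSPDs of linear size exist in Euclidean spaces~\cite{CK} and in doubling metrics~\cite{HM}, and the Euclidean construction can be parallelized with depth $O(\log n)$~\cite{Cal}.
Oh and Shin~\cite{OS} obtained the first fully scalable constant-round MPC algorithms.
Their main theorem concerns a constant doubling dimension $d$ and makes no assumption on the spread of $P$.
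It gives size $(1/\eps)^{O(d)}n\log^2 n$ and total space $(1/\eps)^{O(d)}n\log^3 n$, with high probability.

\subparagraph*{Our main result.}
We give a simpler proof of that theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Fix constants $d\ge 1$ and $\delta\in(0,1)$.
Let $P$ be a set of $n$ points in a metric space of doubling dimension at most $d$, and let $\eps\in(0,1]$.
A $(1/\eps)$-WSPD of $P$ of size $O(n/\eps^{2d+1})$ can be computed deterministically in $O(1)$ rounds, with $O(n/\eps^{2d+1})$ total space and $O(n^\delta)$ space per machine.
\end{theorem}

Here and in the proofs, hidden constants depend only on $d$ and $\delta$.
The parameter $\eps$ may depend on $n$ arbitrarily, and a value $\eps>1$ can be replaced by $1$.
Since $\mathbb R^k$ has doubling dimension $O(k)$, the deterministic linear-size Euclidean WSPD of~\cite[Theorem~2]{OS} follows as well, with no separate argument.

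\subparagraph*{Applications.}
The standard reductions from a WSPD to a $(1+\eps)$-spanner, a $(1-\eps)$-approximate diameter and the closest pair use only one representative of each set~\cite{Har}, and they take $O(1)$ rounds~\cite{OS}.
With Theorem~\ref{thm:main}, these three algorithms become deterministic in doubling metrics, and their total space becomes linear in $n$.

\subparagraph*{Comparison with prior work.}
The proof in~\cite{OS} is the only earlier one that we know.
It builds a binary tree of height $O(\log n)$ from balls with randomly perturbed radii, and uses $\alpha$-approximations to produce many levels at once.
Its main step bounds the expected number of nodes needed to cover a ball, by summing cutting probabilities along paths on which the radii need not decrease.
It then simulates the sequential WSPD recursion on pairs of subtrees, and amplifies the success probability by repetition.
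Our proof needs none of these steps, and uses no lemma of~\cite{OS}.
The MPC partitions of doubling metrics in~\cite{ANOY,BFOSS} are randomized and are stated for polynomially bounded spread.

Several of our ingredients are known.
Recursing on a partition defined by a sample that fits on one machine is the approach of~\cite{AFMN,OS}.
Our partition is a discrete version of the Whitney decomposition~\cite{Whi}.
Our sample comes from quorum clustering~\cite{CDHKS}, which Har-Peled and Kumar~\cite{HK} used to summarize a point set, applied in the merge-and-reduce style of~\cite{MP}.
Our rule for pairing points is the one that defines the friends lists of a greedy permutation~\cite{HM,HRR}.
What we add is that greedy permutations of the small samples can replace the greedy permutation of $P$, and that the resulting pairs can be found by a short top-down search.

\section{Preliminaries}
We write $B(x,r)$ for the closed ball with center $x$ and radius $r$.
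The distance between two sets is the smallest distance between their points.
A \emph{power of two} is a number $2^j$ with $j\in\mathbb Z$.
By assumption, every ball can be covered by $2^d$ balls of half its radius.
Halving until the radius is below $r/2$ gives the \emph{packing bound}:
\begin{quote}
If $R\ge r$, a ball of radius $R$ contains at most $(4R/r)^d$ points with pairwise distances at least $r$.
\end{quote}

A \emph{greedy permutation}~\cite{Gon} of a finite set $S$ starts at any point and repeatedly appends a point farthest from those already chosen.
The \emph{greedy radius} $g(x)$ is the distance from $x$ to the earlier points, with $g(x)=\infty$ for the first point.
These radii are non-increasing along the permutation, so the following holds for every $r>0$.
\begin{quote}
\textbf{(G)} The points $x\in S$ with $g(x)\ge r$ have pairwise distances at least $r$, and every point of $S$ is at distance less than $r$ from one of them.
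\end{quote}

\subsection{Well-Separated Pair Decomposition}
Listing the sets of a WSPD can take quadratic space, so each set is stored as a representative point and a radius.
Our sets have the form $P\cap B(x,\rho)$ with $x\in P$, so $(x,\rho)$ determines the set.
In~\cite{OS}, the stored radius is attained by a point of the set.
The remark at the end of Section~\ref{sec:doubling} shows how to produce that format too.

\subsection{Massively Parallel Computation (MPC) Model}
We use the model of~\cite{OS}.
Each machine has $O(s)$ words of memory, where $s=n^\delta$.
In a round, it computes locally and then sends and receives $O(s)$ words.
A point or a real number occupies $O(1)$ words, and a machine can evaluate the distance between any two points it holds.

The following standard operations on $n^{O(1)}$ items take $O(1)$ rounds and linear total space.
They are deterministic, as they reduce to deterministic sorting~\cite{Goo} and to prefix computations on a constant-depth tree of machines~\cite{GSZ}.
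\begin{enumerate}
\item \textbf{\textsf{Sorting}:} Sort the items, and give each its overall rank and its rank among the items with the same key.
\item \textbf{\textsf{Predecessor}:} Give each item the last marked item that is not after it in sorted order.
\item \textbf{\textsf{Broadcast}:} Send $O(\sqrt s)$ words to a range of consecutive machines.
\item \textbf{\textsf{Lookup}:} Given records of $O(\sqrt s)$ words with distinct keys, and requests of $O(1)$ words, move each request to a machine that holds the record with its key, or detect that there is no such record.
\end{enumerate}
For \textsf{Lookup}, sort the words of the records together with the requests by key.
If a key spans several machines, collect its record on the first of them and broadcast it to the others.
Each machine is involved in at most two such keys.

\section{Technical Overview}
\subparagraph*{First ingredient: A tree of constant height.}
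We choose a small sample that comes close to every ball containing many points.
We group the other points by their approximate distance $r$ to the sample and by a sample point within distance $3r$.
A group has diameter $O(r)$ and stays at distance $r$ from the sample, so it contains only a polynomially small fraction of the points.
Recursing on the groups gives a tree of height $O(1)$, whatever the spread.

\subparagraph*{Second ingredient: Weights.}
The tree gives each point a weight, such that every point is within distance $3r$ of a point of weight at least $r$, for all $r$.
A WSPD is obtained by linking each point $x$ to the points of equal or larger weight that lie within $O(1/\eps)$ times the weight of $x$.

\subparagraph*{Third ingredient: A potential.}
Each point finds its links by a search from the root.
The search can enter $(1/\eps)^{O(d)}$ children of a single node, but only if these children are much smaller than the node.
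A potential function shows that this factor is paid once in total rather than once per level.

\section{WSPD in Doubling Metrics}\label{sec:doubling}
In this section, we prove Theorem~\ref{thm:main}.
Assume $n\ge2$, and let $b=\lceil s^{1/4}\rceil$ and $D=\lceil\log_b n\rceil=O(1)$.

\subsection{MPC Algorithm for Computing a Whitney Tree}

\subparagraph*{Choosing a sample.}
Given a nonempty set $Q\subseteq P$, let $X_0=Q$.
While $|X_i|>b^2$, we \emph{thin} $X_i$ to a subset $X_{i+1}$.
To do so, cut $X_i$ arbitrarily into blocks of $b^2$ points, the last of which may be smaller.
In each block, repeat the following while at least $b$ points remain.
\begin{quote}
Take a smallest ball that is centered at a remaining point and contains at least $b$ remaining points.
Put its center into $X_{i+1}$, and delete $b$ of these points, including the center.
\end{quote}
Since $|X_i|\le |Q|/b^i$, we thin at most $D$ times.
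The last set $X_i$ is the \emph{sample} of $Q$.
It is nonempty and has at most $b^2$ points.

\begin{lemma}\label{lem:sample}
Let $S$ be the sample of $Q$.
If $\dist(z,S)>3^D\rho$, then $|Q\cap B(z,\rho)|\le 2D|Q|/b$.
\end{lemma}
\begin{proof}
Let $B_i=B(z,3^i\rho)$ and $a_i=|X_i\cap B_i|$.
Consider a block of $X_i$ with $a$ points in $B_i$.
While at least $b$ of these remain, the chosen ball has radius at most $2\cdot3^i\rho$.
So if a point of $B_i$ is deleted during this time, the chosen center lies in $B_{i+1}$.
More than $a-b$ points of $B_i$ are deleted during this time, at most $b$ per center.
Hence the block contributes at least $a/b-1$ to $a_{i+1}$.
There are at most $2|X_i|/b^2\le 2|Q|/b^{i+2}$ blocks, and summing over them gives
\[
b^{i+1}a_{i+1}\ \ge\ b^ia_i-2|Q|/b .
\]
The last $a_i$ is zero by assumption, so $a_0\le 2D|Q|/b$.
\end{proof}

\subparagraph*{Construction.}
Each node $v$ of the \emph{Whitney tree} has a \emph{piece} $P_v\subseteq P$ and a \emph{scale} $r_v$.
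The root has piece $P$ and scale $\infty$.
At a node $v$, we compute the sample $S_v$ of $P_v$ and the greedy radii $g$ of $S_v$.
For $p\in P_v\setminus S_v$, let $r$ be the power of two with
\[
r\le \dist(p,S_v)<2r .
\]
By (G), some $c\in S_v$ has $g(c)\ge r$ and $\dist(p,c)<3r$.
We take the first such $c$ and give $p$ the \emph{label} $(c,r)$.
For each label that occurs, the points with that label form the piece of a child $u$, with center $c_u=c$ and scale $r_u=r$.
Thus every child $u$ of $v$ satisfies
\begin{equation}\label{eq:child}
P_u\subseteq B(c_u,3r_u),\qquad \dist(P_u,S_v)\ge r_u,\qquad g(c_u)\ge r_u .
\end{equation}

The pieces shrink strictly, so each $x\in P$ lies in exactly one sample $S_v$.
In particular, $g(x)$ is well defined, and distinct nodes have distinct labels.
The \emph{weight} $w(x)$ is the minimum of $g(x)$ and the scales of all nodes whose pieces contain $x$.
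Only the first point of the root's sample has infinite weight.

\begin{lemma}\label{lem:tree}
The Whitney tree has height $O(1)$.
All samples, greedy radii and weights can be computed in $O(1)$ rounds with $O(n)$ total space.
\end{lemma}
\begin{proof}
Let $u$ be a child of $v$, and let $\rho=r_u/3^{D+1}$.
Take a maximal subset of $P_u$ with pairwise distances at least $\rho$.
It has $O(1)$ points by~\eqref{eq:child} and the packing bound, and the balls of radius $\rho$ around these points cover $P_u$.
By~\eqref{eq:child}, Lemma~\ref{lem:sample} applies to each of these balls with $Q=P_v$.
Hence $|P_u|=O(|P_v|/b)$.
This is at most $|P_v|/\sqrt b$ once $n$ exceeds a constant, and then the height is at most $2D$.
For smaller $n$, the height is at most $n=O(1)$.

We build all nodes of a level in parallel.
Each point carries the label of its current node and the smallest scale it has seen.
To thin, we form the blocks by \textsf{Sorting}, collect each block of $O(\sqrt s)$ consecutive items on one machine, and process it locally.
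After at most $D$ such steps, each sample is collected on one machine, which computes its greedy radii and weights.
One \textsf{Lookup} then shows $S_v$ to every point of $P_v$, and the points outside $S_v$ compute their next labels.
The pieces on a level are disjoint, so the total space is $O(n)$.
\end{proof}

\subparagraph*{Analysis.}
The weights have the covering property of greedy radii, up to a factor of three.

\begin{lemma}\label{lem:cover}
For every $p\in P$ and $r>0$, there are a node $v$ with $p\in P_v$ and a point $x\in S_v$ such that $w(x)\ge r$ and $\dist(p,x)<3r$.
\end{lemma}
\begin{proof}
Among the nodes whose pieces contain $p$, let $v$ be the one closest to the root with $\dist(p,S_v)<2r$.
It exists because $p$ lies in some sample.
By (G), some $x\in S_v$ has $g(x)\ge r$ and $\dist(p,x)<3r$.
The point $p$ is at distance at least $2r$ from the sample of every proper ancestor of $v$.
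So all scales on the path from the root to $v$ exceed $r$, and $w(x)\ge r$.
\end{proof}

\subsection{MPC Algorithm for Computing a WSPD}

\subparagraph*{Construction.}
Let $t=40/\eps$.
A \emph{link} is an ordered pair $(x,y)$ of distinct points of $P$ with
\[
w(x)\le w(y)\qquad\text{and}\qquad \dist(x,y)\le t\cdot w(x).
\]
For each link, let $\ell=\dist(x,y)$ and let $\rho$ be the power of two in $(\eps\ell/8,\ \eps\ell/4]$.
We output the pair $\{P\cap B(x,\rho),\,P\cap B(y,\rho)\}$.

\subparagraph*{Correctness analysis.}
Only Lemma~\ref{lem:cover} and the triangle inequality are needed.

\begin{lemma}\label{lem:wspd}
The output pairs form a $(1/\eps)$-WSPD of $P$.
\end{lemma}
\begin{proof}
The two sets of a pair have diameter at most $2\rho\le\eps\ell/2$ and distance at least $\ell-2\rho\ge\ell/2$.
Thus they are disjoint and $(1/\eps)$-separated.

Let $p,q\in P$ be at distance $\Delta>0$, and let $r=\eps\Delta/32$.
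Lemma~\ref{lem:cover} gives points $x,y$ of weight at least $r$ with $\dist(p,x)<3r$ and $\dist(q,y)<3r$.
By symmetry, assume $w(x)\le w(y)$.
Since $6r<\Delta/4$, the distance $\ell=\dist(x,y)$ satisfies $3\Delta/4<\ell<5\Delta/4=tr$.
So $(x,y)$ is a link, and its radius is $\rho>\eps\ell/8>3r$.
Therefore $p\in B(x,\rho)$ and $q\in B(y,\rho)$.
\end{proof}

\subparagraph*{Finding the links.}
The first point of a link has finite weight.
Fix a point $x$ of finite weight, and let $R=t\cdot w(x)$.
The \emph{search} for $x$ starts at the root.
When it visits a node $v$, it reports all links $(x,y)$ with $y\in S_v$, and continues to every child whose label is admissible.
Here a label $(c,r)$, with $c\in S_v$ and $r$ a power of two, is \emph{admissible} if
\begin{equation}\label{eq:adm}
w(x)\le r\le g(c),\qquad r\le \dist(x,S_v)+R,\qquad \dist(x,c)\le R+3r .
\end{equation}
This test uses only $x$, its weight, and $S_v$ with its greedy radii.
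An admissible label need not belong to a child.

The search reports every link $(x,y)$.
Indeed, suppose that $y$ lies in the piece of a child $u$ of a visited node.
Then $w(x)\le w(y)\le r_u$, and the other inequalities in~\eqref{eq:adm} follow from~\eqref{eq:child} and $\dist(x,y)\le R$.
So the search follows $y$ down to the node whose sample contains it.

\subparagraph*{Space complexity analysis.}
The next lemma bounds both the work of a search and its output.

\begin{lemma}\label{lem:search}
At each node, the search for $x$ has $O(t^d)$ reported links and admissible labels.
It visits $O(t^{d+1})$ nodes.
\end{lemma}
\begin{proof}
Fix a visited node $v$.
By (G), the reported points $y$ have pairwise distances at least $w(x)$.
They lie in $B(x,R)$, so there are at most $(4t)^d$ of them.
Again by (G), the centers of the admissible labels of one scale $r$ have pairwise distances at least $r$.
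Call an admissible label $(c,r)$ \emph{large} if $r>2R$, and \emph{small} otherwise.
\begin{itemize}
\item For a large label,~\eqref{eq:adm} gives $r/2<\dist(x,S_v)\le\dist(x,c)<4r$.
This leaves at most three values of $r$, and at most $16^d$ centers for each.
So there are $O(1)$ large labels.
\item For a small label, $c\in B(x,7R)$.
So there are at most $(28R/r)^d$ small labels of scale $r$.
The sum over the powers of two $r\ge w(x)$ is $O(t^d)$.
\end{itemize}

To count the visited nodes, let $m_v=\min\{r_v,R\}$.
We claim that, for a constant $C$,
\begin{equation}\label{eq:pot}
\sum_{u\text{ a visited child of }v} m_u^{\,d+1}\ \le\ C\cdot m_v^{\,d+1}.
\end{equation}
By~\eqref{eq:child}, every child $u$ has $r_u\le\diam(P_v)\le 6r_v$, and hence $m_u\le 6m_v$.
This handles the $O(1)$ children with large labels.
A child with a small label has scale at most $\min\{6r_v,2R\}\le 6m_v$.
Its center lies in $B(x,7R)$, and also in $B(c_v,3r_v)$ if $v$ is not the root.
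Thus all these centers lie in one ball of radius $7m_v$.
By the packing bound, the children with small labels contribute at most
\[
\sum_{r=2^j\le 6m_v}\Bigl(\frac{28m_v}{r}\Bigr)^{d} r^{d+1}\ \le\ 12\cdot 28^d\, m_v^{\,d+1},
\]
which proves~\eqref{eq:pot}.

The root has $m_v=R$, and the height is $O(1)$.
So~\eqref{eq:pot} shows that the sum of $m_v^{\,d+1}$ over all visited nodes is $O(R^{d+1})$.
Every visited node has $m_v\ge w(x)=R/t$, and the bound follows.
\end{proof}

\subparagraph*{MPC implementation.}
It remains to run all searches in parallel.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\eps\ge1/n$, so that $t^{2d+1}n=n^{O(1)}$.
We build the tree by Lemma~\ref{lem:tree}, and advance all searches together, one level at a time.
Number the visits $(x,v)$ on the current level from $1$ to $V$.
By Lemma~\ref{lem:search}, $V=O(t^{d+1}n)$, and each visit has at most $F=O(t^d)$ \emph{results}, namely its links and its admissible labels.

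Create $VF$ slots $(i,j)$ with $1\le i\le V$ and $1\le j\le F$, spread evenly over the machines.
Two \textsf{Lookup}s provide slot $(i,j)$ with the $i$th visit $(x,v)$ and then with $S_v$, including the weights and greedy radii.
The slot enumerates the results of this visit in a fixed order and keeps only the $j$th, if there is one.
Each slot produces $O(1)$ words, so no machine overflows.
A third \textsf{Lookup} discards the labels that belong to no node, and the remaining labels give the visits on the next level.

There are $O(1)$ levels.
Hence we find all links in $O(1)$ rounds, and both their number and the total space are $O(t^{2d+1}n)$.
By Lemma~\ref{lem:wspd}, they give a $(1/\eps)$-WSPD.

If $\eps<1/n$, we output all pairs of singletons instead.
This takes $n^2\le n/\eps$ slots and two \textsf{Lookup}s, which fetch the $i$th and $j$th points for slot $(i,j)$.
\end{proof}

\noindent\textit{Remark (attained radii).}
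The following optional step makes every stored radius attained, as in~\cite{OS}, within the same bounds.
For $x\in S_v$, replace each output set $P\cap B(x,\rho)$ by $P_v\cap B(x,\rho)$.
Lemma~\ref{lem:wspd} remains valid because Lemma~\ref{lem:cover} gives $p\in P_v$.
By the definition of a link, $\rho\le 10g(x)$ for either of its endpoints $x$.

Use \textsf{Lookup} to show $S_v$ to every $p\in P_v$, for all $v$.
For each $x\in S_v$ whose distance $\lambda=\dist(p,x)$ lies in $(0,10g(x)]$, the machine holding $p$ files $\lambda$ under the key $(x,\lceil\log_2\lambda\rceil)$.
It keeps only the largest value for each key.
To count the keys, let $h=\dist(p,S_v)$.
\begin{itemize}
\item If $h\ge\lambda/4$, then $x\in B(p,4h)$ and $g(x)\ge h/10$.
By (G) and the packing bound, each $p$ has $O(1)$ such points $x$.
\item Otherwise, (G) gives $x'\in S_v$ with $g(x')\ge\lambda/4$ and $\dist(p,x')<\lambda/2$.
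Then $\lambda/2<\dist(x,x')<3\lambda/2\le15\min\{g(x),g(x')\}$.
Charging the pair $(x,x')$ to its point of smaller greedy radius, the packing bound shows that there are $O(|S_v|)$ such pairs.
Each accounts for $O(1)$ keys.
\end{itemize}
So the number of keys on a machine is linear in the data it already holds.
Since $\rho$ is a power of two, the largest distance from $x$ to a point of $P_v\cap B(x,\rho)$ is the largest value $\lambda\le\rho$ kept for $x$, or zero if there is none.
One \textsf{Predecessor} operation finds these values for all output sets.

\end{document}
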